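\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Kcyc}{K^{\mathrm{cyc}}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\Kkum}{K^{\mathrm{Kum}}}
\newcommand{\Kbar}{\overline K}

\title[Preperiodic points and CM points over radical extensions]{Preperiodic points and CM points over the field of all radicals of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field, and let $\Kkum$ be the field generated by the roots of all orders of all elements of $K$. We show that for every integer $c\neq 0,-2$ the polynomial $z^2+c$ has only finitely many preperiodic points in $\Kab\Kkum$. More generally, we treat rational maps whose preperiodic points have bounded degree at some place, and non-postcritically finite maps with purely inseparable reduction at some place. For these maps this extends the finiteness theorem of Ferraguti and Pagano over $\Kab$. We also prove that in each dimension only finitely many abelian varieties with complex multiplication, up to geometric isomorphism, can be defined over $\Kkum$.
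\end{abstract}

\section{Introduction}

Fix a number field $K$ and an algebraic closure $\Kbar\subset\mathbf C$, and put $G_K:=\Gal(\Kbar|K)$. By a \emph{radical} over $K$ we mean an element of $\Kbar^\times$ having a positive power in $K$. The radicals generate the maximal Kummer extension $\Kkum$ of $K$. It contains the field $\Kcyc$ generated by the roots of unity, but is not contained in the maximal abelian extension $\Kab$. We set
\[
M_K:=\Kab\Kkum .
\]
This note is concerned with the finiteness of two kinds of special points over these fields: preperiodic points of rational maps, and CM points on moduli spaces of abelian varieties.

For a third kind, the torsion points of an abelian variety, finiteness is due to Ribet \cite{Ribet} over $\Kcyc$ and to Lombardo and Szamuely \cite{LS} over $\Kkum$. In dynamics, Dvornicich and Zannier \cite{DZ} dealt with polynomials over $\Kcyc$. Looper \cite{Looper} dealt, over $\Kab$, with polynomials having a finite superattracting cycle and a place of bad reduction. The abelian case was recently completed by Ferraguti and Pagano \cite{FP}. Following them, call a rational map of degree $d\geq 2$ \emph{strongly exceptional} if it is conjugate over $\Kbar$ to $z^{\pm d}$, to a Chebyshev polynomial up to sign, or to a Latt\`es map attached to a CM elliptic curve. They prove that all other maps have finitely many preperiodic points over $\Kab$.

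Their proof uses a congruence satisfied by a single automorphism at all the places above a prime. Such congruences are not available in $\Kkum$, where Frobenius elements have infinite conjugacy classes. We nevertheless obtain finiteness for two large classes of maps.

\begin{theorem}\label{thm:dyn}
Let $f\in K(z)$ be a rational map of degree at least $2$ which is not strongly exceptional, and let $v$ be a finite place of $K$.
\begin{enumerate}
\item If all preperiodic points of $f$ are defined over one finite extension of $K_v$, then $f$ has finitely many preperiodic points in $\PP^1(M_K)$.
\item If $f$ has good reduction at $v$ and the reduced map is purely inseparable, then $f$ has finitely many periodic points in $\PP^1(M_K)$. If in addition $f$ is not postcritically finite, it has finitely many preperiodic points there.
\end{enumerate}
\end{theorem}

Part (1) applies, for instance, to monic polynomials of degree $d$ whose only non-integral coefficient at some $v\nmid d$ is the constant term. Part (2) applies to $z^d+c$ when $d$ is a prime power and $c$ is an algebraic integer. In degree $2$ the two parts almost complement each other.

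\begin{cor}\label{cor:quad}
Let $c\neq 0,-2$ be a rational number such that $4c$ is not an odd integer. For every number field $K$, the polynomial $z^2+c$ has finitely many preperiodic points in $M_K$.
\end{cor}

For CM points we obtain a complete answer. Let $\mathcal A_g$ be the coarse moduli space of principally polarized abelian varieties of dimension $g$. Given a CM point $x\in\mathcal A_g(\Kbar)$, we write $\Delta_x$ for the absolute value of the discriminant of the centre of the endomorphism ring of the corresponding abelian variety.

\begin{theorem}\label{thm:cm}
For every $g\geq1$ there are constants $\delta=\delta(g)>0$ and $C=C(K,g)>0$ such that
\[
[\Kkum(x):\Kkum]\geq C\Delta_x^{\delta}
\]
for all CM points $x\in\mathcal A_g(\Kbar)$. For every $n$, the $g$-dimensional abelian varieties of CM type defined over extensions of $\Kkum$ of degree at most $n$ fall into finitely many $\Kbar$-isomorphism classes.
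\end{theorem}

With $K$ in place of $\Kkum$, the inequality is the theorem of Tsimerman \cite{Ts18}, on which our proof rests. Over infinite extensions, the classical result is that of Chowla \cite{Chowla}, which implies that only finitely many singular moduli are abelian over $\Q$. Kawaguchi and Pazuki \cite{KP} have constructed infinite extensions containing finitely many moduli of simple CM abelian varieties of given dimension. Their method requires a large Northcott number, and so does not apply to fields containing all roots of unity.

Both theorems depend on the following criterion for a subfield of $M_K$ to be abelian over a number field. For a field $F$ we denote by $w_F$ the number of its roots of unity.

\begin{theorem}\label{thm:red}
Let $N|K$ be a Galois subextension of $M_K|K$, and let $Z\subset G_K$ be a closed subgroup fixing only a finite number $w$ of roots of unity. Suppose that the image of $Z$ in $\Gal(N|K)$ centralizes a subgroup of finite index $n$ in the closed derived subgroup. Then, with $m:=nww_K$, we have
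\[
N\subset \Kab\bigl((K^\times)^{1/m}\bigr)\subset K(\mu_m)^{\mathrm{ab}}.
\]
If $N\subset\Kkum$, then moreover $N\subset\Kcyc\bigl((K^\times)^{1/m}\bigr)$.
\end{theorem}

The abelian subextensions of $\Kkum|K$ were determined in \cite[Proposition 4.1]{LS} by means of a theorem of Schinzel, and we use Schinzel's theorem in the same way.

\begin{remarks} ${}$
\begin{enumerate}
\item We expect that every map which is not strongly exceptional has finitely many preperiodic points over $M_K$. Theorem \ref{thm:dyn} falls short of this. It says nothing about $z^2+1/4$, and for postcritically finite maps part (2) only concerns periodic points. The postcritically finite polynomial $z^2-1$ in Corollary \ref{cor:quad} is handled by a separate argument.
\item The group $\Gal(\Kkum|K)$ is metabelian, but Theorem \ref{thm:cm} does not hold for all metabelian extensions: the singular moduli together generate a metabelian extension of $\Q$. Nor does it hold for $M_K$, which contains all ring class fields of $K$ when $K$ is imaginary quadratic.
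\end{enumerate}
\end{remarks}

Section \ref{sec:schinzel} gathers what we need about radicals, and Theorem \ref{thm:red} is proven in Section \ref{sec:red}. After some local preparations in Section \ref{sec:local}, we prove Theorem \ref{thm:dyn} and its corollary in Section \ref{sec:dyn}. Section \ref{sec:cm}, which is independent of the two preceding it, is devoted to Theorem \ref{thm:cm}.

\section{On a theorem of Schinzel}\label{sec:schinzel}

Let $\mu$ be the group of all roots of unity and $\chi:G_K\to\widehat\Z^\times$ the cyclotomic character. We shall use two standard consequences of Kummer theory.

\begin{enumerate}
\item[(K1)] The group $\Gal(M_K|\Kab)$ is abelian, and $\sigma h\sigma^{-1}=h^{\chi(\sigma)}$ for $h$ in this group and $\sigma\in G_K$.
\item[(K2)] If $B$ is $\Kcyc$ or $\Kab$, every field between $B$ and $B\Kkum$ is generated over $B$ by radicals over $K$.
\end{enumerate}

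For a Galois subextension $N|K$ of $M_K|K$, the closed derived subgroup of $\Gal(N|K)$ is $\Gal(N|N\cap\Kab)\cong\Gal(N\Kab|\Kab)$. By (K1) it is abelian, and $G_K$ acts on it through $\chi$.

The next lemma is a form of \cite[Theorem 2]{Schinzel}. We include the usual cocycle proof.

\begin{lem}[Schinzel]\label{lem:schinzel}
If a radical $r$ over $K$ lies in $\Kab$, then $r^{w_K}\in K^\times\mu$.
\end{lem}

\begin{proof}
Suppose $r^n\in K$, and put $c(\sigma):=\sigma(r)/r\in\mu_n$ for $\sigma\in\Gal(\Kab|K)$. Choose integers $a_\sigma\equiv\chi(\sigma)-1 \pmod n$. The equality $c(\sigma\tau)=c(\tau\sigma)$ reads $c(\tau)^{a_\sigma}=\tau(c(\sigma))/c(\sigma)$. So $r^{a_\sigma}/c(\sigma)$ is fixed by every $\tau$ and lies in $K$. The order $t$ of $r$ modulo $K^\times\mu$ therefore divides $n$ and all the $a_\sigma$. This means that $\chi$ is trivial modulo $t$, so $t$ divides $w_K$.
\end{proof}

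The other two lemmas of this section serve to pass from periodic to preperiodic points.

\begin{lem}\label{lem:class}
Let $p$ be a prime and $N|K$ a finite Galois subextension of $M_K|K$ such that the derived subgroup of $\Gal(N|K)$ is a $p$-group. Let $\tau\in G_K$ fix $\mu_{p^\infty}$, and suppose that its image in $\Gal(N|K)$ has order dividing $e$. Then this image has at most $e$ conjugates.
\end{lem}

\begin{proof}
By (K2) the field $N\Kab$ is generated over $\Kab$ by radicals $r$ such that $r^{p^a}\in\Kab$ for some $a$. Write $r=r_1r_2$, where $r_1$ and $r_2$ are powers of $r$ whose orders modulo $K^\times$ are respectively a power of $p$ and prime to $p$. Then $r_2\in\Kab$. Hence $N$ is contained in
\[
M_p:=\Kab\bigl((K^\times)^{1/p^\infty}\bigr),
\]
which is an abelian extension of $K(\mu_{p^\infty})$. In particular, the conjugates of $\tau$ commute with each other on $M_p$.

Let $r$ be a root of $p$-power order of an element of $K^\times$, and write $\tau(r)=\zeta r$. For $\sigma\in G_K$ the commutator $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$ is trivial on $\Kab$ and sends $r$ to $\zeta^{\chi_p(\sigma)-1}r$, where $\chi_p$ is the $p$-adic component of $\chi$. Choose $\sigma_0$ for which $\chi_p(\sigma_0)-1$ has minimal valuation. In the pro-$p$ group $\Gal(M_p|\Kab)$ we then have
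\[
[\sigma,\tau]=[\sigma_0,\tau]^{b},\qquad b=\frac{\chi_p(\sigma)-1}{\chi_p(\sigma_0)-1}\in\Z_p .
\]
On $N$ the element $[\sigma_0,\tau]$ is a product of two commuting elements of order dividing $e$. So $[\sigma,\tau]$ takes at most $e$ values in $\Gal(N|K)$.
\end{proof}

\begin{lem}\label{lem:div}
Let $p$ be a prime, and suppose that $y\in M_K^\times$ has a $p^n$-th root in $M_K$ for all $n$. Then $\sigma(y)/y\in\mu$ for all $\sigma\in G_K$.
\end{lem}

\begin{proof}
Let $N$ be the Galois closure of $K(y)|K$ and $t\in M_K$ a $p^n$-th root of $y$. For $h\in\Gal(M_K|N\Kab)$ write $h(t)=\zeta t$ and $h(\sigma t)=\zeta'\sigma t$, with $\zeta,\zeta'\in\mu$. Evaluating both sides of $\sigma h\sigma^{-1}=h^{\chi(\sigma)}$ at $\sigma t$ gives $\zeta=\zeta'$. Therefore $\sigma(t)/t$ lies in $N\Kab\subset N^{\mathrm{ab}}$.

It is also a radical over $N$, so its $w_N$-th power lies in $N^\times\mu$ by Lemma \ref{lem:schinzel}. Thus for every $n$ the number field $N$ contains an element whose Weil height is $w_Np^{-n}$ times that of $\sigma(y)/y$. By Northcott's theorem the latter height is zero.
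\end{proof}

\section{Proof of Theorem \ref{thm:red}}\label{sec:red}

Let $H\cong\Gal(N\Kab|\Kab)$ be the closed derived subgroup of $\Gal(N|K)$. It is abelian, so by assumption $Z$ centralizes the $n$-th power of each of its elements. As $z\in Z$ acts on $H$ through $\chi(z)$, the group $H$ is killed by $n(\chi(z)-1)$. The closed ideal of $\widehat\Z$ generated by the elements $\chi(z)-1$ is $w\widehat\Z$, because its annihilator in $\mu$ is $\mu_w$. Hence $H$ is killed by $nw$.

Now let $r$ be a radical over $K$ lying in $N\Kab$. The map $h\mapsto h(r)/r$ is a homomorphism $H\to\mu$, so $r^{nw}\in\Kab$. Lemma \ref{lem:schinzel} gives $r^m\in K^\times\mu$, and therefore $r\in\Kcyc((K^\times)^{1/m})$. By (K2) such radicals generate $N\Kab$ over $\Kab$, and when $N\subset\Kkum$ some of them generate $N\Kcyc$ over $\Kcyc$. It remains to note that both $\Kab$ and $K(\mu_m,(K^\times)^{1/m})$ are abelian over $K(\mu_m)$. \qed

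\section{Some lemmas from local dynamics}\label{sec:local}

In this section $v$ is a finite place of $K$, with residue field $k_v$ of characteristic $p$. We fix an extension of $|\cdot|_v$ to $\Kbar$ and denote its decomposition group by $D_v\subset G_K$. Powers of a rational map stand for iterates.

\begin{lem}\label{lem:cantor}
Let $f=\lambda P$, where $\lambda\in K$ satisfies $|\lambda|_v>1$ and $P\in K[z]$ is a monic $v$-integral polynomial of degree at least $2$ whose reduction has no multiple roots. Then all preperiodic points of $f$ are defined over one finite extension of $K_v$.
\end{lem}

\begin{proof}
If $|x|_v>1$, the orbit of $x$ tends to infinity. So the orbit of a finite preperiodic point stays in the closed unit disc, and each of its points reduces to a root of $\overline P$. If $x$ and $y$ reduce to the same root, then $|f(x)-f(y)|_v=|\lambda|_v|x-y|_v$, the root being simple. It follows that a finite preperiodic point $x$ is determined by the reductions of the points $f^i(x)$ for $i\geq0$. Hence it is fixed by the open subgroup of $D_v$ which fixes the roots of $\overline P$.
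\end{proof}

A monic polynomial of degree $d$, with $v\nmid d$, whose only non-integral coefficient is the constant term $a_0$ takes the above form after the variable is scaled by a $d$-th root of $a_0$. This justifies the first example given after Theorem \ref{thm:dyn}.

For the rest of the section we assume that $f$ has good and purely inseparable reduction at $v$. The reduction is then $\gamma(z^d)$, where $\gamma\in\PGL_2(k_v)$ and $d$ is a power of $p$. As the group $\PGL_2(k_v)\rtimes\mathrm{Aut}(k_v)$ is finite, some iterate $F$ of $f$ has reduction $z^Q$, with $Q$ a power of $\#k_v$. The maps $f$ and $F$ have the same periodic points and the same preperiodic points.

In the coordinate $z$ or $1/z$, the expansion of $F$ around any point has integral coefficients, and its linear coefficient is not a unit. Writing $\rho$ for the chordal distance, we obtain
\begin{equation}\label{eq:contract}
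\rho(F(x),F(y))<\rho(x,y)\quad\text{whenever }0<\rho(x,y)<1 .
\end{equation}
As for Teichm\"uller representatives, this determines the local Galois action on periodic points.

\begin{lem}\label{lem:central}
Let $L$ be the extension of $K$ generated by all periodic points of $f$. There is an open subgroup of $D_v$ whose image in $\Gal(L|K)$ is central.
\end{lem}

\begin{proof}
By \eqref{eq:contract}, two periodic points with the same reduction coincide. Let $\sigma\in D_v$ induce the $Q$-th power map on $\overline{k}_v$. If $x$ is periodic, then $\sigma(x)$ and $F(x)$ are periodic and have the same reduction, so $\sigma(x)=F(x)$. Since $F$ commutes with the action of $G_K$, the image of $\sigma$ in $\Gal(L|K)$ is central. These elements $\sigma$ topologically generate an open subgroup of $D_v$.
\end{proof}

The following is a case of the eventual stability theorem of Jones and Levy \cite{JL}.

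\begin{lem}\label{lem:stable}
Let $\alpha\in\PP^1(K)$ be a non-periodic point. There is an integer $j_0$ such that for all $\beta\in F^{-j_0}(\alpha)$ and all $i\geq0$ the set $F^{-i}(\beta)$ has $Q^i$ elements, permuted transitively by $G_{K(\beta)}$.
\end{lem}

\begin{proof}
A change of coordinate over $K$ with good reduction at $v$ does not alter the reduction $z^Q$ of $F$, so we may assume $\alpha=0$. Write $F^j=P_j/R_j$ with $v$-integral polynomials of degree at most $Q^j$ reducing to $z^{Q^j}$ and $1$. We have $0<|F(0)|_v<1$, and \eqref{eq:contract} gives $|F^j(0)|_v=|F(0)|_v$ for all $j\geq 1$. So the valuation of $P_j(0)$ is independent of $j$.

The leading coefficient of $P_j$ is a unit and all its roots have positive valuation. The number of its irreducible factors over $K$, counted with multiplicity, is therefore bounded. This number does not decrease with $j$, so it is constant from some $j_0$ on. Consequently, each closed point of $\PP^1_K$ lying over $\alpha$ under $F^{j_0}$ pulls back under $F^i$ to a single reduced closed point.
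\end{proof}

\section{Proof of Theorem \ref{thm:dyn}}\label{sec:dyn}

We rely on two results from the literature.

\begin{theorem}[{\cite[Theorem 1.2]{FP}}]\label{thm:FP}
A rational map of degree at least $2$ over a number field $K$ which is not strongly exceptional has finitely many preperiodic points in $\PP^1(\Kab)$.
\end{theorem}

\begin{theorem}[\cite{Bridy}]\label{thm:Bridy}
Let $F$ be a rational map of degree at least $2$ over a number field $K$, and let $\beta\in\PP^1(K)$ have infinitely many iterated preimages. If the extension of $K$ which they generate is ramified at only finitely many places, then $F$ is postcritically finite.
\end{theorem}

The second theorem will be combined with the next proposition. For trees of preimages with abelian Galois group, the corresponding reduction to postcritically finite maps was carried out in \cite{FP20} and \cite{FOZ}.

\begin{prop}\label{prop:ram}
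Let $F\in K(z)$ have degree $Q>1$, a power of a prime $p$, and let $\beta\in\PP^1(K)$. Assume that for every $i$ the set $T_i:=F^{-i}(\beta)$ is a single $G_K$-orbit of size $Q^i$ contained in $\PP^1(M_K)$. Then the field generated by all the $T_i$ is ramified at only finitely many places of $K$.
\end{prop}

\begin{proof}
Put $G_i:=\Gal(K(T_i)|K)$. Its derived subgroup is abelian and acts faithfully on $T_i$. By normality its orbits all have the same size, which divides $Q^i$. It is therefore a $p$-group.

Put $e:=Q!$ and choose $i_0$ with $Q^{i_0}>(2Q-2)e$. Let $u$ be a finite place of $\Kbar$ not above $p$ such that $F$ has good reduction at $u$ and the points of $T_{i_0}$ have distinct reductions. This only excludes places lying above a finite set of places of $K$. We claim that the inertia group at $u$ acts trivially on every $T_i$. This is clear for $i\leq i_0$. Suppose then that $i>i_0$, and that an element $\tau$ of the inertia group is trivial on $T_{i-1}$ but not on $T_i$.

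We first bound from below the number of points of $T_i$ moved by $\tau$. Since $\tau$ preserves the fibres of $T_i\to T_{i-1}$, its order in $G_i$ divides $e$. It also fixes $\mu_{p^\infty}$, so it has at most $e$ conjugates in $G_i$ by Lemma \ref{lem:class}. By transitivity, every point of $T_i$ is moved by one of these conjugates. Hence $\tau$ moves at least $Q^i/e$ points.

On the other hand, if $\tau$ moves $x\in T_i$, then $x$ and $\tau(x)$ are distinct points with the same image under $F$ and the same reduction. That reduction is thus a ramification point of $\overline F$. The degree of $\overline F$ is prime to the residue characteristic, so $\overline F$ is separable and has at most $2Q-2$ ramification points. Points of $T_i$ with the same reduction have the same image in $T_{i_0}$, so there are at most $Q^{i-i_0}$ of them. Altogether $\tau$ moves at most $(2Q-2)Q^{i-i_0}<Q^i/e$ points, a contradiction.
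\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Let $L$ be the Galois extension of $K$ generated by the preperiodic points of $f$ in case (1), and by its periodic points in case (2). Some open subgroup $Z\subset D_v$ has central image in $\Gal(L|K)$: in case (1) we can make the image trivial, and in case (2) we use Lemma \ref{lem:central}. The group $Z$ fixes only finitely many roots of unity, namely those of a finite extension of $K_v$. Theorem \ref{thm:red} applies to $N=L\cap M_K$ and gives $N\subset K(\mu_m)^{\mathrm{ab}}$ for some $m$. Theorem \ref{thm:FP}, applied over $K(\mu_m)$, now yields (1) and the first assertion of (2).

Still in case (2), suppose that $\PP^1(M_K)$ contains infinitely many preperiodic points, and let $F$ be as in Section \ref{sec:local}. Each of these points eventually lands in the finite set of periodic points of $\PP^1(M_K)$. So some non-periodic point $\alpha$ has infinitely many iterated preimages under $F$ in $\PP^1(M_K)$. Since $M_K\subset M_{K'}$ for every finite extension $K'|K$, we may assume $\alpha\in\PP^1(K)$.

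Take $j_0$ as in Lemma \ref{lem:stable}. For some $\beta\in F^{-j_0}(\alpha)$ the set $F^{-i}(\beta)$ meets $\PP^1(M_K)$ for arbitrarily large $i$, hence for all $i$. By transitivity it is then contained in $\PP^1(M_K)$. After replacing $K$ by $K(\beta)$ we have shown:
\begin{equation}\label{eq:tree}
\text{each $F^{-i}(\beta)$ is a single $G_K$-orbit of size $Q^i$ contained in $\PP^1(M_K)$.}
\end{equation}
By Proposition \ref{prop:ram} and Theorem \ref{thm:Bridy} the map $F$ is postcritically finite, and hence so is $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quad}]
As $c\neq0,-2$, the polynomial $f=z^2+c$ is not strongly exceptional. We may enlarge $K$ so that it contains a root $\lambda$ of $\lambda^2-2\lambda+4c=0$. Then $\lambda/2$ is a fixed point of $f$, and $f$ is conjugate over $K$ to $z^2+\lambda z$ and to $\lambda z(z+1)$.

If $4c\notin\Z$, then $|\lambda|_v>1$ at some finite place $v$, and we conclude by Lemma \ref{lem:cantor} and Theorem \ref{thm:dyn}~(1). If $4c$ is an even integer, then $z^2+\lambda z$ reduces to $z^2$ at the places above $2$, so Theorem \ref{thm:dyn}~(2) applies unless $f$ is postcritically finite. In the latter case $c$ is an integer for which the orbit of $0$ is bounded, which leaves only $c=-1$.

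Suppose that $f=z^2-1$ has infinitely many preperiodic points in $M_K$. The derivation of \eqref{eq:tree} made no assumption on the critical orbits, so after enlarging $K$ we find a point $\beta$ satisfying \eqref{eq:tree}. The set $T$ of its iterated preimages under $f$ lies in $M_K$. It does not contain $0$ or $-1$, because no iterate of $f$ ramifies above $\beta$. We use an identity familiar from the study of this polynomial (see \cite{Basilica}, \cite{FP23}). Given $x\in T$, choose $y,z_1,z_2\in T$ with $f(y)=x$, $f(z_1)=y$ and $f(z_2)=-y$. Then
\[
x=-(z_1z_2)^2,\qquad x+1=y^2 .
\]
By induction on $n$, the first equality shows that all elements of $T$ have $2^n$-th roots in $M_K$. The second gives the same for $x+1$. By Lemma \ref{lem:div}, every $K$-conjugate $x'$ of $x$ satisfies $|x'|=|x|$ and $|x'+1|=|x+1|$ in $\mathbf C$. Two circles with distinct centres meet in at most two points, so $x$ has at most two conjugates. This contradicts \eqref{eq:tree}.
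\end{proof}

\section{Proof of Theorem \ref{thm:cm}}\label{sec:cm}

We begin by recalling the bound over number fields.

\begin{theorem}[\cite{Ts18}, together with \cite{Ts12}]\label{thm:Ts}
For every $g$ there are $C_0,\delta_0>0$ such that $[\Q(x):\Q]\geq C_0\Delta_x^{\delta_0}$ for all CM points $x$ of $\mathcal A_g$.
\end{theorem}

Our task is to show that $K(x)$ has small intersection with $\Kkum$.

\begin{prop}\label{prop:cm}
There is a constant $C_1=C_1(K,g)$ such that
\[
[K(x)\cap\Kkum:K]\leq C_1^{1+\omega(\Delta_x)}
\]
for all CM points $x$ of $\mathcal A_g$. Here $\omega(\Delta_x)$ is the number of primes dividing $\Delta_x$.
\end{prop}

\begin{proof}
Below, `bounded' means bounded in terms of $K$ and $g$. Let $A$ be the abelian variety corresponding to $x$ and $R$ the centre of $\End(A)$. The algebra $R\otimes\Q$ is a product of CM fields, of total degree at most $2g$. Let $E$ be the compositum of $K$ with their normal closures. It is a Galois extension of $K$ of bounded degree, unramified at the finite places not dividing $\Delta_x$.

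The Mumford--Tate group $T$ of $A$ is a subtorus of the torus of units of $R\otimes\Q$, and it splits over $E$. Let $r:\mathrm{Res}_{E|\Q}\mathbf G_m\to T$ be the reflex norm, that is, the norm of the Hodge cocharacter. By the main theorem of complex multiplication (see \cite[\S\S3--4]{Deligne}), the extension $E(x)|E$ is abelian, and the Artin symbol of a finite id\`ele $s$ of $E$ fixes $x$ as soon as $r(s)$ stabilizes $H_1(A(\mathbf C),\Z)\otimes\widehat\Z$. This happens in the following two cases.
\begin{itemize}
\item The id\`ele $s$ is a local unit at a place above a prime $p\nmid\Delta_x$. Indeed, $r(s)$ then lies in a compact subgroup of $(R\otimes\Q_p)^\times$, and $R\otimes\Z_p$ is the maximal order.
\item The id\`ele $s$ is the diagonal image of some $u\in\widehat\Z^\times$. Indeed, $r(s)$ is then the scalar $u^{\pm[E:\Q]/2}$, the sign depending on conventions.
\end{itemize}
In the second case the Artin symbol acts on $\mu$ through $u^{\pm[E:\Q]}$.

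The $K$-conjugates $x'$ of $x$ have the same $E$ and the same discriminant. Let $L$ be the compositum of the fields $E(x')$. By the above, $L$ is Galois over $K$, abelian over $E$, and unramified over $K$ at the finite places not dividing $\Delta_x$. Moreover,
\begin{equation}\label{eq:cyc}
\chi(G_L)\supset(\widehat\Z^\times)^{[E:\Q]} .
\end{equation}
It suffices to bound the degree of $N:=L\cap\Kkum$.

The image of $G_E$ in $\Gal(N|K)$ is abelian of bounded index, so it centralizes a subgroup of bounded index in the derived subgroup. As $w_E$ is also bounded, Theorem \ref{thm:red} applied with $Z=G_E$ gives
\[
N\subset\Kcyc\bigl((K^\times)^{1/m}\bigr),
\]
where, after passing to a common multiple, $m$ depends only on $K$ and $g$.

Next we bound the exponent of $\Gal(N|K)$. Given $\gamma\in G_K$, use \eqref{eq:cyc} to find $\sigma\in G_L$ such that $\gamma^{[E:\Q]}\sigma^{-1}$ fixes $\Kcyc$. The $m$-th power of this element fixes $N$. Since $\sigma$ fixes $N$ as well, $\gamma^{m[E:\Q]}$ is trivial on $N$.

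Put $K':=K(\mu_m)$, a field independent of $x$. The extension $NK'|K'$ is abelian of bounded exponent, and unramified at the finite places not dividing $\Delta_x$. By local class field theory its inertia groups have bounded order. The quotient of $\Gal(NK'|K')$ by the subgroup they generate has order at most the narrow class number of $K'$. As at most $[K':\Q]\,\omega(\Delta_x)$ places of $K'$ divide $\Delta_x$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cm}]
Since $\Kkum|K$ is Galois, we have
\[
[\Kkum(x):\Kkum]=\frac{[K(x):K]}{[K(x)\cap\Kkum:K]} .
\]
By Theorem \ref{thm:Ts} the numerator is at least $C_0\Delta_x^{\delta_0}/[K:\Q]$. By Proposition \ref{prop:cm} the denominator is $O(\Delta_x^{\varepsilon})$ for every $\varepsilon>0$, with a constant depending on $K$, $g$ and $\varepsilon$. This proves the inequality with $\delta=\delta_0/2$.

A CM point $x$ has a preimage in the Siegel upper half-space whose coordinates are algebraic, of degree bounded in terms of $g$ and of height bounded in terms of $g$ and $\Delta_x$ \cite[Theorem 3.1]{PT}. So there are only finitely many CM points with bounded $\Delta_x$. By the inequality, only finitely many CM points of $\mathcal A_g$ have degree at most $n$ over $\Kkum$.

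Finally, let $A$ be a $g$-dimensional abelian variety of CM type over an extension of $\Kkum$ of degree at most $n$, with dual $A^\vee$. By Zarhin's trick \cite{Zarhin}, the variety $(A\times A^\vee)^4$ has a principal polarization over the same field. The previous paragraph, applied to $\mathcal A_{8g}$, leaves finitely many possibilities for $(A\times A^\vee)^4$ over $\Kbar$. Each of them has only finitely many abelian subvarieties up to isomorphism \cite{LOZ}, and $A$ is one of these.
\end{proof}

\end{document}
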